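\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
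\newcommand{\ga}{\alpha}
\newcommand{\gre}{\epsilon}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[The Belkale-Kumar product for real flag manifolds]
{The Belkale-Kumar product for real flag manifolds and relative Lie algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evens and Graham identified the Belkale-Kumar products on the cohomology of a complex flag variety with the relative cohomology of degenerations of the diagonal in $\fg\times\fg$. We extend their theorem to every semisimple symmetric pair, and to almost split real forms of symmetrizable Kac-Moody algebras, for all parabolic subgroups and all parameters. The cohomology is computed by a deformed Bruhat cell complex of a real flag manifold. In finite dimensions, the structure constants are mean signed intersection numbers of real Schubert cells. We give a criterion for the Betti numbers to be constant in the family, and show by an example that they can jump and that the structure constants need not be integers.
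\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Belkale and Kumar \cite{BK} deformed the cup product on a complex flag variety $G/P$ by multiplying each Schubert structure constant by a monomial in $m=\dim H^2(G/P)$ parameters. In the notation of Evens and Graham \cite{EG1}, the deformed product is
\begin{equation}\label{e.BK}
\gre_u\odot_t\gre_v=\sum_w\frac{F_w(t)}{F_u(t)F_v(t)}\,c_{uv}^w\,\gre_w,\qquad t\in\C^m,
\end{equation}
where $F_w$ is a monomial determined by the inversions of $w$. (The parameters of \cite{BK} are the $t_i^2$.) The main theorem of \cite{EG1} identifies this ring, for every $t$, with a relative Lie algebra cohomology ring $H^*(\fg_t,\fl_\Delta)$. Here $\fg_t$ is a degeneration of the diagonal in $\fg\times\fg$.

The diagonal is the fixed algebra of an involution, and De Concini and Procesi \cite{DP} construct such degenerations for every involution of a semisimple Lie algebra. Our purpose is to compute the cohomology ring in this generality. The argument also applies to symmetrizable Kac-Moody algebras.

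To state the result, let $\fg$ be a complex semisimple Lie algebra with any real form, or a symmetrizable Kac-Moody algebra with an almost split real form (see Section \ref{s.prelim}). Let $\theta$ be the Cartan involution, and let $P$ be a real parabolic subgroup with $\theta$-stable Levi factor $L$. The real points of $G/P$ form the real flag manifold $X=K/K_L$. The parabolic defines a grading $\fg=\bigoplus_{\gamma\in\Z^m}\fg(\gamma)$ with $\fg(0)=\fl$. For $t\in\C^m$ we consider the Lie algebra
$$
\fk_t=\fl^\theta\oplus\bigoplus_{\gamma>0}\{x+t^{2\gamma}\theta x: x\in\fg(-\gamma)\}.
$$
The Bruhat cells $C_w$ of $X$ are indexed by certain Weyl group elements $w$, and $\dim C_w=\ell(w)$. Let $[w:v]$ be their incidence numbers, and let $\gre_w$ be the cellular cochain dual to $C_w$. We call $w$ \emph{even} if the compact part $M$ of a minimal real parabolic subgroup preserves the orientation of $C_w$. Let $\ce$ be the complex span of the $\gre_w$ with $w$ even. Finally, put $F_w(t)=t^{\eta_w}$, where $\eta_w\in\N^m$ is the degree of $\rho-w^{-1}\rho$.

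\begin{Thm}\label{t.main}
There are constants $n_{uv}^w$, indexed by even $u,v,w$ with $\ell(w)=\ell(u)+\ell(v)$, with the following properties. The coefficients in
\begin{equation}\label{e.main}
\delta_t\gre_v=\sum_w\frac{F_w(t)}{F_v(t)}\,[w:v]\,\gre_w,\qquad
\gre_u\odot_t\gre_v=\sum_w\frac{F_w(t)}{F_u(t)F_v(t)}\,n_{uv}^w\,\gre_w
\end{equation}
are polynomials, and $\delta_t$ is a differential on $\ce$ satisfying the Leibniz rule for $\odot_t$. For every $t\in\C^m$, weighted integration over the cells induces a ring isomorphism
$$
H^*(\fk_t,K_L)\cong\bigl(H^*(\ce,\delta_t),\odot_t\bigr).
$$
Moreover:
\begin{enumerate}
\item For $t=(1,\dots,1)$, this ring is $H^*(X,\C)$ with the cup product.
\item If $\fg$ is finite dimensional, one can take
$$
n_{uv}^w=\int_{K\times K}\#\bigl(C_w\cap k_1C^u\cap k_2C^v\bigr)\,dk_1\,dk_2 .
$$
Here $C^u$ and $C^v$ are opposite cells, $\#$ counts points with signs, and the Haar measures have mass one.
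\item The Betti numbers of $(\fk_t,K_L)$ are independent of $t$ if and only if $[w:v]=0$ for all even $v,w$. In that case $\ce=H^*(X,\C)$, and the $n_{uv}^w$ are the structure constants of the cup product.
\end{enumerate}
\end{Thm}

For a complex group regarded as a real group, all cells have even dimension, so (3) applies. This recovers the theorem of Evens and Graham, and gives the Kac-Moody extension which they announce as future work in \cite[Section 4.2]{EG1}.

\begin{Cor}\label{c.complex}
Let $G$ be a complex symmetrizable Kac-Moody group and $P$ a standard parabolic subgroup, not necessarily of finite type. For every $t\in\C^m$, the ring $H^*(\fg_t,\fl_\Delta)$ is isomorphic to $H^*(G/P,\C)$ with the product \eqref{e.BK}.
\end{Cor}

In Theorem \ref{t.tensor} we also give a tensor product formula for the ring at each parameter, which holds without the hypotheses of (2) or (3).

One might hope that the result of \cite{EG1} holds verbatim for real groups, or at least that the $n_{uv}^w$ can be chosen to be integers. Both statements are false.

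\begin{Thm}\label{t.example}
Let $X$ be the manifold of isotropic $3$-planes in symplectic $\R^8$, so that $m=1$. Then $H^*(\fk_t,K_L)$ has dimension $4$ for $t\neq0$ and dimension $8$ for $t=0$. There are even $u,v,w$ such that $n_{uv}^w=\pm35/27$ for every choice of constants in Theorem \ref{t.main}.
\end{Thm}

We compare our approach with earlier work. The proof in \cite{EG1} starts from the equality of the Betti numbers at $t=0$ and $t=1$, and then rescales Kostant's harmonic forms \cite{Ko2}. By Theorem \ref{t.example}, this starting point is not available in general. We show instead that integration over the cells is a homotopy equivalence of filtered complexes.

The idea of integrating invariant forms over Schubert cells and evaluating a leading term is Kostant's \cite{Ko2}; see also Lu \cite{Lu}. For complex groups, the filtration appears in \cite[Theorem 43]{BK}, and Ressayre \cite{Re} interprets it geometrically. For complex Kac-Moody groups, the case $t=1$ goes back to Kumar \cite{Ku1}, and Brown and Kumar \cite{BrK} compare the one-parameter Belkale-Kumar filtration with a filtration of Lie algebra cochains. Corollary \ref{c.complex} is thus the part of this paper closest to the literature. For real semisimple groups, the numbers $[w:v]$ were determined by Kocherlakota \cite{Koc} and by Rabelo and San Martin \cite{RS}, and Casian and Stanton \cite{CS} studied them through representation theory. The averaging in (2) is a signed form of Poincar\'e's formula in integral geometry \cite{Ho}. B\"urgisser and Lerario \cite{BL} use unsigned averages in real Schubert calculus.

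Section \ref{s.family} describes the cells and the algebras $\fk_t$. Section \ref{s.complex} studies the cochain complexes and computes the cohomology at $t=0$. In Section \ref{s.periods} we prove Theorem \ref{t.main} and Corollary \ref{c.complex}. Section \ref{s.tensor} contains the tensor product formula, and Section \ref{s.example} proves Theorem \ref{t.example}.

\section{A family of Lie algebras}\label{s.family}

In this section we fix notation, decompose $X$ into cells, and compute the bracket of $\fk_t$. Lie algebras and cohomology groups are complex.

\subsection{Preliminaries}\label{s.prelim}
Let $\fg$ be a symmetrizable Kac-Moody algebra, with Cartan subalgebra $\fh$, simple roots $\Pi$, Weyl group $W$, and compact antilinear involution $\kappa$. Let $\rho\in\fh^*$ take the value $1$ on every simple coroot. Let $G$ be the minimal Kac-Moody group \cite{KP}, which is the simply connected group if $\dim\fg<\infty$. We refer to \cite{Kac,Ku2} for the standard facts about $\fg$, $G$ and their Schubert varieties.

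We fix an antilinear involution $\sigma$ of $\fg$ which commutes with $\kappa$ and preserves $\fh$. We assume that $\sigma$ preserves a standard parabolic subalgebra $\fp_0=\fl_0\oplus\fn$ with $\dim\fl_0<\infty$, and that $\sigma=\kappa$ on $[\fl_0,\fl_0]$. This is what we mean by an almost split real form (cf.\ \cite{BBBR}). Every real semisimple Lie algebra arises in this way, with $\fp_0$ the complexification of a minimal parabolic subalgebra. Both involutions lift to $G$. Put
$$
\theta=\sigma\kappa,\quad \fk=\fg^\theta,\quad \fm=\fl_0^\theta,\quad \ft=\fh^\theta,\quad \fa=\fh^{-\theta}.
$$
Then $\fl_0=\fm\oplus\fa$ and $\fg=\fk\oplus\fa\oplus\fn$.

Let $\Pi_0$ be the set of simple roots of $\fl_0$. Since $\sigma$ preserves the monoid in $\Z\Pi/\Z\Pi_0$ generated by $\Pi\setminus\Pi_0$, it induces a permutation of $\Pi\setminus\Pi_0$. Let $\Pi_1,\dots,\Pi_r$ be the orbits, numbered arbitrarily, and fix $m\le r$. Grade $\fg$ by $\Z^m$, giving the roots in $\Pi_i$ the $i$-th basis vector as degree for $1\le i\le m$, and giving the other simple roots degree $0$. We order $\Z^m$ componentwise and set
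$$
\fl=\fg(0),\qquad \fu=\bigoplus_{\gamma>0}\fg(\gamma),\qquad \fu_-=\bigoplus_{\gamma>0}\fg(-\gamma),\qquad \fp=\fl\oplus\fu,\qquad \fk_L=\fl^\theta .
$$
The grading is preserved by $\sigma$ and reversed by $\theta$. We say that $\fg(-\gamma)$ has \emph{depth} $\gamma$, and extend depth additively to $\bigwedge\fu_-$.

Let $P$, $L$ and $P_0=L_0N$ be the corresponding subgroups of $G$. The identity component of $L_0^\sigma$ is $M^\circ A$, where $M^\circ$ is compact and connected and $A$ is the split component. For $j\ge1$, let $L_j$ be the Levi subgroup with simple roots $\Pi_0\cup\Pi_j$. If $L_j$ is finite dimensional, let $K_j$ be the identity component of $L_j^\sigma\cap L_j^\kappa$. The symbols $K_j$ and $r_j$ will be used only for such $j$. The structure theory of the real reductive group $L_j^\sigma$ \cite[Chapter VII]{Kn} gives two facts. First, $K_j$ contains a representative of the element $r_j\in W$ which preserves $\Pi_0$ and whose inversions are the roots of $\fn\cap\fl_j$. Second, by the Iwasawa decomposition,
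\begin{equation}\label{e.iwasawa}
AN^\sigma K_j=K_jAN^\sigma .
\end{equation}
Let $K$ be the group generated by $M^\circ$ and the $K_j$. Put $K_L=K\cap P=K\cap L$ and $M=K\cap P_0=K\cap L_0$. If $\dim\fg<\infty$, then $K$ is a maximal compact subgroup of the connected group $G^\sigma$, and $M=Z_K(A)$.

\subsection{Schubert cells}\label{s.cells}
For $w\in W$, let
$$
\Phi_w=\{\ga>0:w\ga<0\},\qquad \fn_w=\bigoplus_{\ga\in\Phi_w}\fg_\ga,\qquad \fn_w^-=\kappa\fn_w .
$$
Let $W_\R$ be the group generated by the $r_j$. For $w\in W_\R$ choose a representative $\dot w\in K$. It normalizes $L_0$ and $M$.

\begin{Lem}\label{l.real}
An element $w\in W$ lies in $W_\R$ if and only if $\fn_w$ is contained in $\fn$ and is stable under $\sigma$ and $\fl_0$. In that case $w=r_{j_1}\cdots r_{j_k}$ with $\ell(w)=\sum_i\ell(r_{j_i})$.
\end{Lem}

\begin{proof}
If $w\in W_\R$, then $\fn_w=\fn\cap\Ad(\dot w^{-1})\kappa\fn$ has the stated properties. Conversely, suppose that $\fn_w$ has them and $w\ne1$. Then $\Phi_w$ contains a simple root $\ga$, and $\ga\in\Pi_j$ for some $j\ge1$. The $\fl_0$-module generated by $\fg_\ga$ and its image under $\sigma$ together generate the Lie algebra $\fn\cap\fl_j$. Hence $\fn\cap\fl_j\subset\fn_w$. It follows that $L_j$ is finite dimensional and that $w=w'r_j$ with $\ell(w)=\ell(w')+\ell(r_j)$. The algebra $\fn_{w'}=\fn\cap\Ad(\dot r_j)\fn_w$ again has the stated properties, so we finish by induction.
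\end{proof}

Let $W^P$ be the set of shortest representatives of the cosets $wW_L$, and let $W^P_\R=W^P\cap W_\R$. For $w\in W_\R^P$, put $N_w^-=\exp((\fn_w^-)^\sigma)$ and $C_w=\dot wN_w^-P/P$. This is the set of $\sigma$-fixed points of the complex Schubert cell of $w$, and $C_w\cong N_w^-\cong\R^{\ell(w)}$. Let $X=(G/P)^\sigma$.

\begin{Prop}\label{p.cells}
The set $X$ is the disjoint union of the $C_w$, $w\in W^P_\R$. If $w=r_{j_1}\cdots r_{j_k}$, then
\begin{equation}\label{e.BS}
\dot wN_w^-\subset K_{j_1}\cdots K_{j_k}MAN^\sigma .
\end{equation}
In particular $X=K/K_L$. The group $K_L$ is generated by $M$ and the $K_j$ with $j>m$.
\end{Prop}

\begin{proof}
Each $N$-orbit in $G/P$ contains exactly one point of the $\sigma$-stable set $\bigcup_wL_0wP/P$, namely its limit under the $\C^*$-action defining $P_0$. The point obtained from $x\in X$ is therefore fixed by $\sigma$. Its stabilizer in $\fl_0$ is a $\sigma$-stable parabolic subalgebra. Since $\sigma=\kappa$ on $[\fl_0,\fl_0]$, this stabilizer is $\fl_0$. So the point is $wP$ for some $w\in W^P$, and $\fn_{w^{-1}}=\fn\cap\Ad(w)\fu_-$ is stable under $\sigma$ and $\fl_0$. By Lemma \ref{l.real}, $w\in W_\R$, and then $x\in C_w$.

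Since $\dot wN_w^-\subset N^\sigma\dot w$, the inclusion \eqref{e.BS} follows from \eqref{e.iwasawa}. For the last assertion, apply what we have proved to the point $kP_0$ of $G/P_0$, where $k\in K_L$. It lies in a cell indexed by an element of $W_L$, whose factorization in Lemma \ref{l.real} involves only indices $j>m$.
\end{proof}

Let $V$ be an irreducible integrable module whose highest weight vanishes on exactly the simple coroots of $\fl$. Then $G/P$ embeds in $\PP(V)$, and $\fg/\fp$ embeds in the tangent space at the base point. The union of the cells of dimension at most $q$ is the union of the images of the products $K_{j_1}\times\cdots\times K_{j_k}$ with $\sum_i\ell(r_{j_i})\le q$. It is thus a compact semialgebraic set in a finite dimensional projective space. We give $X$ the direct limit topology.

We compute homology with semialgebraic chains \cite[Sections 3 and 7]{HLTV}. These are linear combinations of oriented semialgebraic submanifolds with compact closure, taken up to subdivision. They can be pushed forward by semialgebraic maps, they satisfy Stokes' theorem for smooth forms, and they compute singular homology. In our case the oriented cells span a subcomplex computing $H_*(X)$, with
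$$
\partial C_w=\sum_v[w:v]\,C_v .
$$
We write $\delta$ for the dual differential, and $\gre_w$ for the dual basis.

For $w\in W^P$, let $e_w$ span the line $\bigwedge^{\ell(w)}\fn_w^-\subset\bigwedge\fu_-$. It has $\fh$-weight $\mu_w=w^{-1}\rho-\rho$, and we denote its depth by $\eta_w$. For $w\in W_\R^P$, we take $e_w$ fixed by $\sigma$ and use it to orient $C_w$. The compact group $M$ acts on $e_w$ by a character $\chi_w:M\to\{\pm1\}$.

\begin{Def}
An element $w\in W_\R^P$ is \emph{even} if $\chi_w$ is trivial. We let $\ce$ be the span of the $\gre_w$ with $w$ even, and give $\gre_w$ depth $\eta_w$.
\end{Def}

Thus $\ce$ is the complex of $M$-invariant cellular cochains. Since $K$ is generated by connected groups, $M$ acts trivially on $H^*(X)$. Hence
\begin{equation}\label{e.EX}
H^*(\ce,\delta)=H^*(X).
\end{equation}

\begin{Rem}\label{r.cover}
If $[w:v]\ne0$, then $w$ covers $v$ in the Bruhat order of $W$. So $w=vs_\beta$ for a root $\beta$ of $\fu$, and $\mu_v-\mu_w$ is a positive multiple of $\beta$. In particular $\eta_w>\eta_v$.
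\end{Rem}

\subsection{The Lie algebras $\fk_t$}
For $t\in\C^m$ and $x\in\fg(-\gamma)$ with $\gamma>0$, put $E_tx=x+t^{2\gamma}\theta x$. Let $\fk_t=\fk_L\oplus E_t(\fu_-)$. The map $E_t$ commutes with $\fk_L$ and $K_L$. If $x$ and $y$ have depths $\beta$ and $\gamma$, and $z=[x,\theta y]$, then
\begin{equation}\label{e.bracket}
[E_tx,E_ty]=E_t[x,y]+
\begin{cases}
t^{2\gamma}E_tz&\text{if }\beta>\gamma,\\
t^{2\beta}E_t\theta z&\text{if }\beta<\gamma,\\
t^{2\beta}(z+\theta z)&\text{if }\beta=\gamma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
So $\fk_t$ is a Lie algebra. Writing $1=(1,\dots,1)$, we have $\fk_1=\fk$ and $\fk_0=\fk_L\ltimes\fu_-$. For $s\in(\C^*)^m$, the automorphism which acts by $s^\gamma$ on $\fg(\gamma)$ commutes with $L$ and carries $\fk_t$ to $\fk_{st}$.

\section{The relative cochain complexes}\label{s.complex}

Let $\cc^q$ be the space of all linear forms on $\bigwedge^q\fu_-$ invariant under $\fk_L$ and $K_L$. Using $E_t$, we identify the algebra $\cc=\bigoplus_q\cc^q$ with the relative cochain algebra $C^*(\fk_t,K_L)$. We write $d_t$ for the resulting differential, and $d=d_1$. In this section we describe how $d_t$ depends on $t$ and compute the cohomology of $d_0$.

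\subsection{Triangular maps}
We have $\cc^q=\prod_{\gamma\in\N^m}\cc^q(\gamma)$, where $\cc^q(\gamma)$ consists of the forms supported in depth $\gamma$. A map $f$ between products of this kind is \emph{triangular} if it is given by a matrix of maps $f_{\beta\gamma}$, from depth $\gamma$ to depth $\beta$, which vanish unless $\gamma\le\beta$. We let $f_t$ be the map with matrix $t^{\beta-\gamma}f_{\beta\gamma}$.

Only finitely many $\gamma$ lie below a given $\beta$. So triangular maps can be composed, and $(fg)_t=f_tg_t$. If $f_0$ is the identity, then $\sum_i(1-f)^i$ is a triangular inverse of $f$.

In each term of \eqref{e.bracket} outside $\fk_L$, the exponent of $t$ is the loss of depth. Hence $d$ is triangular, and the two meanings of $d_t$ agree. By Remark \ref{r.cover}, $\delta$ is triangular, $\delta_t$ is given by \eqref{e.main}, and $\delta_0=0$.

The next lemma is a standard perturbation argument.

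\begin{Lem}\label{l.perturb}
Let $I:(\cc,d)\to(\ce,\delta)$ be a triangular chain map such that $I_0$ is a quasi-isomorphism. There is a triangular chain map $S:\ce\to\cc$ such that $SI$ and $IS$ are homotopic to the identity by triangular homotopies. Hence $I_t$ and $S_t$ are inverse homotopy equivalences for every $t$.
\end{Lem}

\begin{proof}
Let $D$ be the differential of the mapping cone of $I$. Since $D_0$ is acyclic in each depth, there is a depth-preserving map $h$ with $D_0h+hD_0=1$. The triangular map $\Delta=Dh+hD$ commutes with $D$, and $\Delta_0=1$. So $h\Delta^{-1}$ is a triangular contracting homotopy of the cone. Its components give $S$ and the two homotopies.
\end{proof}

\subsection{The cohomology at $t=0$}
We recall a theorem of Kostant \cite{Ko1}, extended to Kac-Moody algebras by Garland and Lepowsky \cite{GL} and to arbitrary standard parabolic subalgebras by Liu \cite{Liu}; see also \cite[Section 3.2]{Ku2}.

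\begin{Thm}\label{t.kostant}
For $w\in W^P$, the $\mu_w$-weight space of $\bigwedge\fu_-$ is $\C e_w$. The vector $e_w$ is a cycle, and is the highest weight vector of an irreducible $\fl$-module $V_w$. The natural map $\bigoplus_{w\in W^P}V_w\to H_*(\fu_-)$ is an isomorphism.
\end{Thm}

In finite dimensions, the next lemma is essentially the Cartan-Helgason theorem \cite[Chapter V]{He}.

\begin{Lem}\label{l.spherical}
Let $w\in W^P$. A linear form on $V_w$ invariant under $\fk_L$ and $K_L$ is determined by its value on $e_w$. A nonzero such form exists if and only if $w$ lies in $W_\R^P$ and is even.
\end{Lem}

\begin{proof}
Since $\fl=\fk_L\oplus\fa\oplus(\fn\cap\fl)$, any highest weight $\fl$-module is generated over $\fk_L$ by its highest weight vector. This proves the first assertion.

Suppose that a nonzero invariant form exists. Then $\mu_w$ vanishes on $\ft$. So $\mu_w$ is fixed by $\sigma$, which acts on the root lattice as $-\theta$, and $\mu_w$ vanishes on the coroots of $\fl_0$. By Theorem \ref{t.kostant}, the line $\C e_w$ is stable under $\sigma$ and $\fl_0$. The same is then true of $\fn_w^-$ and $\fn_w$, so $w\in W_\R$ by Lemma \ref{l.real}. Invariance under $M$ shows that $w$ is even.

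Conversely, let $w$ be even. Then $\mu_w$ is fixed by $\sigma$, so it vanishes on $\ft$ and defines a character of $\fp_0\cap\fl$ which is trivial on $\fm$. Let $\mathcal V$ be the induced $\fl$-module, with generator $v$. As a $\fk_L$-module, $\mathcal V\cong U(\fk_L)\otimes_{U(\fm)}\C$. Hence there is a $\fk_L$-invariant form $\phi$ on $\mathcal V$ with $\phi(v)=1$.

By \cite[Corollary 10.4]{Kac}, the kernel of $\mathcal V\to V_w$ is generated by the highest weight vectors $f^{n+1}v$. Here $\ga\notin\Pi_0$ is a simple root of $\fl$, $f$ spans $\fg_{-\ga}$, and $n=\mu_w(\ga^\vee)$. By the first paragraph, $\phi$ descends to $V_w$ if it kills these vectors. If $\ga|_\ft\neq0$, it does so by $\ft$-invariance. If $\ga|_\ft=0$, then $\{\ga\}$ is an orbit $\Pi_j$ orthogonal to $\Pi_0$, and we can choose a $\sigma$-fixed $\mathfrak{sl}_2$-triple $e,\ga^\vee,f$ with $\theta e=-f$. The element $\exp\pi(e-f)=\ga^\vee(-1)$ lies in $M$, so $n$ is even. Invariance under $e-f$ gives
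$$
\phi(fv)=0,\qquad \phi(f^{i+1}v)=i(n-i+1)\,\phi(f^{i-1}v)\quad(i\ge1).
$$
Thus $\phi(f^iv)=0$ for odd $i$, and in particular for $i=n+1$.

The resulting form on $V_w$ is $M$-invariant, because a $\fk_L$-invariant form is determined by its value on $e_w$, and $M$ fixes $e_w$. It is also invariant under the connected groups $K_j$ with $j>m$. By Proposition \ref{p.cells}, it is $K_L$-invariant.
\end{proof}

\begin{Prop}\label{p.zero}
The map $\omega\mapsto\sum_{w\ \mathrm{even}}\omega(e_w)\gre_w$ induces a linear isomorphism $H^*(\cc,d_0)\to\ce$.
\end{Prop}

\begin{proof}
The part of $\bigwedge\fu_-$ of a given depth is an integrable $\fl$-module in category $\mathcal O$, so it is semisimple \cite[Theorem 10.7]{Kac}. By Theorem \ref{t.kostant}, the chain complex $\bigwedge\fu_-$ is the direct sum of $\bigoplus_wV_w$, with zero differential, and a complex with an equivariant contracting homotopy. Take invariant linear forms and apply Lemma \ref{l.spherical}.
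\end{proof}

\section{Integration over Schubert cells}\label{s.periods}

We now construct the map $I$ to which Lemma \ref{l.perturb} will be applied, and then describe the product.

\subsection{The integration map}
We identify $\fk/\fk_L=\fg/\fp=\fu_-$. For $x=kP\in X$ with $k\in K$, let $T_x=k\cdot(\fg/\fp)\subset T_x\PP(V)$. A cochain $\omega\in\cc$ defines, by translation, an alternating form on each $T_x$. If $\dim\fg<\infty$, this identifies $(\cc,d)$ with the algebra of $K$-invariant forms on $X$, and the next lemma is classical.

\begin{Lem}\label{l.stokes}
For $\omega\in\cc$ and a semialgebraic chain $c$ in $X$, the integral $\int_c\omega$ is defined and converges absolutely. We have $\int_{\partial c}\omega=\int_cd\omega$. The induced map $H^*(\cc,d)\to H^*(X)$ is a ring homomorphism.
\end{Lem}

\begin{proof}
Choose $\Gamma=K_{j_1}\times\cdots\times K_{j_k}$ so that the image of the natural map $\pi:\Gamma\to X$ contains the support of $c$. Let $g:\Gamma\to K$ be the product map. Each $K_j$ acts locally finitely on $\fg$. So $\vartheta=g^{-1}dg$ is a smooth one-form on the compact manifold $\Gamma$, with values in a finite dimensional subspace of $\fk$. The derivative of $\pi$ is $g\cdot(\vartheta\bmod\fp)$. It takes values in the spaces $T_x$, and
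$$
\pi^*\omega=\omega(\vartheta,\dots,\vartheta)
$$
is a smooth form on $\Gamma$. The Maurer-Cartan equation gives $d\pi^*\omega=\pi^*d\omega$.

After subdivision, $\pi$ has a smooth semialgebraic section over each piece of $c$. So $c=\pi_*b$ for some chain $b$ in $\Gamma$, the pieces of $c$ are tangent to the spaces $T_x$, and $\omega$ is smooth and integrable on them. For every chain $b'$ in $\Gamma$ we have $\int_{b'}\pi^*\omega=\int_{\pi_*b'}\omega$. Indeed, we may subdivide $b'$ so that on each piece $\pi$ is either a diffeomorphism onto its image or nowhere an immersion \cite[Section 2.1]{HLTV}, and pieces of the second kind contribute zero to both sides. Taking $b'=b$ and $b'=\partial b$, we deduce the Stokes formula from the one on $\Gamma$.

For cocycles $\omega$ and $\omega'$, apply the same argument on $X\times X$. The exterior product $\omega\boxtimes\omega'$ defines a cohomology class there. Evaluating on products of cycles shows that it is the cross product of the classes of $\omega$ and $\omega'$. Its restriction to the diagonal is given by $\omega\wedge\omega'$, which proves the last assertion.
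\end{proof}

Define $I\omega=\sum_w\bigl(\int_{C_w}\omega\bigr)\gre_w$. This cochain is $M$-invariant, so $I$ is a chain map $(\cc,d)\to(\ce,\delta)$.

For $\bar n\in N_w^-$, use \eqref{e.BS} to write $\dot w\bar n=k\,a(\bar n)\,n$ with $k\in K$, $a(\bar n)\in A$ and $n\in N^\sigma$. The factors are unique, since $K\cap P_0=M$. Put
\begin{equation}\label{e.lambda}
\lambda_w=\int_{N_w^-}a(\bar n)^{\mu_w}\,d\bar n>0,
\end{equation}
where the Haar measure is normalized by $e_w$.

\begin{Prop}\label{p.leading}
The map $I$ is triangular. For even $w$ the number $\lambda_w$ is finite, and
$$
I_0\omega=\sum_{w\ \mathrm{even}}\lambda_w\,\omega(e_w)\,\gre_w .
$$
Hence $I_0$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
Parametrize $C_w$ by $\bar n\mapsto\dot w\bar nP$, and write $\dot w\bar n=kan$. The left invariant multivector field $e_w$ is sent to $k\cdot(an\,e_w)$, where $an$ acts on $\bigwedge(\fg/\fp)$. Therefore
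$$
\int_{C_w}\omega=\int_{N_w^-}\omega(an\,e_w)\,d\bar n .
$$
The positive root subgroups of $L$ fix $e_w$ and preserve depth. An element of any other positive root subgroup changes a vector only by terms of smaller depth. Thus
\begin{equation}\label{e.leading}
an\,e_w=a^{\mu_w}e_w+(\text{terms of depth}<\eta_w).
\end{equation}
So only the components of $\omega$ of depth $\le\eta_w$ contribute to the integral, which means that $I$ is triangular. If $\omega$ has depth $\eta_w$, the integrand is $a^{\mu_w}\omega(e_w)$. For even $w$ there is such an $\omega$ with $\omega(e_w)=1$, so $\lambda_w$ is finite by Lemma \ref{l.stokes}. The last assertion follows from Proposition \ref{p.zero}.
\end{proof}

The weighted integration map of Theorem \ref{t.main} is $I_t$. Explicitly, the coefficient of $\gre_w$ in $I_t\omega$ is $\sum_{\gamma\le\eta_w}t^{\eta_w-\gamma}\int_{C_w}\omega_\gamma$, where $\omega_\gamma$ is the component of depth $\gamma$.

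\subsection{The deformed product}\label{s.product}

\begin{proof}[Proof of Theorem \ref{t.main}, except for (2)]
By Proposition \ref{p.leading} and Lemma \ref{l.perturb}, there is a triangular chain map $S$ such that $S_t$ and $I_t$ induce inverse isomorphisms in cohomology for every $t$. Define
\begin{equation}\label{e.product}
\xi\odot_t\xi'=I_t(S_t\xi\wedge S_t\xi'),\qquad n_{uv}^w=\int_{C_w}S\gre_u\wedge S\gre_v .
\end{equation}
The product $\odot_t$ satisfies the Leibniz rule, and in cohomology it corresponds under $I_t$ to the wedge product.

Let $\omega_\beta$ and $\omega'_\gamma$ be the components of $S\gre_u$ and $S\gre_v$. They vanish unless $\beta\ge\eta_u$ and $\gamma\ge\eta_v$. The integral of $\omega_\beta\wedge\omega'_\gamma$ over $C_w$ vanishes unless $\beta+\gamma\le\eta_w$. Hence $n_{uv}^w=0$ unless $\eta_w\ge\eta_u+\eta_v$. In $\gre_u\odot_t\gre_v$, each of these integrals is multiplied by
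$$
t^{\eta_w-\beta-\gamma}\,t^{\beta-\eta_u}\,t^{\gamma-\eta_v}=t^{\eta_w-\eta_u-\eta_v}.
$$
This proves \eqref{e.main} and shows that its coefficients are polynomials.

Part (1) follows from Lemma \ref{l.stokes} and \eqref{e.EX}. Since $\delta_0=0$ and $\ce$ is finite dimensional in each degree, the Betti numbers at $0$ and $1$ agree if and only if $\delta$ vanishes on $\ce$. In that case every $\delta_t$ vanishes on $\ce$, and the rest of (3) follows from (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.complex}]
Apply the theorem to $\fg\times\fg$, with Borel subalgebra $\fb\times\kappa\fb$, parabolic subalgebra $\fp\times\kappa\fp$, and $\sigma(x,y)=(\kappa y,\kappa x)$. Then $\theta$ exchanges the factors and $\fk_L=\fl_\Delta$. The algebra $\fk_t$ is spanned by $\fl_\Delta$ and the elements $(t^{2\gamma}x,x)$ and $(y,t^{2\gamma}y)$, where $x\in\fg(\gamma)$, $y\in\fg(-\gamma)$ and $\gamma>0$. This is the algebra $\fg_t$ of \cite{EG1}. The real flag manifold is $G/P$ with its Schubert cells, and $t^{\eta_w}$ is the monomial $F_w(t)$ of \cite{EG1}. Since $M$ is connected, every $w$ is even, and invariance under $K_L$ follows from invariance under $\fl_\Delta$. All cells have even dimension, so part (3) applies.
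\end{proof}

\begin{Rem}\label{r.canonical}
The $n_{uv}^w$ with $\eta_w=\eta_u+\eta_v$ do not depend on any choice of $S$, since they are the structure constants of $H^*(\fk_0,K_L)$ in the basis $I_0^{-1}\gre_w$. For even $u$, let $\phi_u$ be a $d_0$-cocycle of degree $\ell(u)$ with value $1$ on $e_u$ and value $0$ on $e_{u'}$ for the other even $u'$. By Proposition \ref{p.leading}, these constants are
\begin{equation}\label{e.constants}
n_{uv}^w=\frac{\lambda_w}{\lambda_u\lambda_v}\,(\phi_u\wedge\phi_v)(e_w).
\end{equation}
\end{Rem}

\begin{Rem}
The matrix entries of $I_t$, $S_t$ and the homotopies are polynomial in $t$. For $\dim\fg<\infty$, the ring isomorphism therefore also holds over $\C[t_1,\dots,t_m]$, which is the form in which \cite[Theorem 1.1]{EG1} is stated.
\end{Rem}

\subsection{Mean intersection numbers}
In this subsection $\dim\fg<\infty$. Let $N_-=\kappa(N^\sigma)$ and $C^w=N_-\dot wP/P$. This cell has codimension $\ell(w)$. It meets $C_w$ transversally in the single point $\dot wP$, and it meets no other $C_v$ of dimension $\ell(w)$. We co-orient $C^w$ by the orientation of $C_w$. A transversal point of $C_w\cap k_1C^u\cap k_2C^v$ is counted with the sign of the isomorphism from the tangent space of $C_w$ to the sum of the normal spaces of $k_1C^u$ and $k_2C^v$.

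Let $Y\subset X$ be a co-oriented semialgebraic submanifold of codimension $q$, and put
$$
\Gamma_Y=\{(k,x)\in K\times X:x\in kY\}.
$$
The projection $\Gamma_Y\to X$ is a $K$-equivariant fiber bundle. Its fibers are oriented and of finite volume. Integrating $dk$ over them gives an invariant $q$-form $s_Y$, which is the average over $K$ of the current defined by $Y$. If $Z\subset X$ is an oriented semialgebraic submanifold and $\omega$ is a smooth form on $X$, then
\begin{equation}\label{e.poincare}
\int_Zs_Y\wedge\omega=\int_K\Bigl(\int_{Z\cap kY}\omega\Bigr)dk .
\end{equation}
Here $Z\cap kY$ is transversal for almost all $k$ by Sard's theorem. It is oriented by putting the normal directions of $kY$ first, and we fix the sign of fiber integration accordingly. Formula \eqref{e.poincare} is Fubini's theorem for the integral of $dk\wedge\omega$ over $\Gamma_Y\cap(K\times Z)$.

Write $s_w=s_{C^w}$. If $w$ is not even, some element of $M$ reverses the co-orientation of $C^w$, and so $s_w=0$.

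\begin{Prop}\label{p.average}
The map $S:\ce\to\cc$ given by $S\gre_w=s_w$ is a triangular chain map, and $IS=1$.
\end{Prop}

\begin{proof}
The value of $s_w$ at the base point is an integral of conormal $\ell(w)$-covectors of the translates $kC^w$ through that point. Each such translate is $p\dot w^{-1}C^w$ for some $p\in P$. The tangent space of $\dot w^{-1}C^w$ complexifies to the sum of the root spaces of $\fu_-$ outside $\fn_w^-$, so its conormal covector has depth $\eta_w$. Since $P$ acts on forms by triangular maps, all components of $s_w$ have depth $\ge\eta_w$. Thus $S$ is triangular.

Let $w$ be even and $\ell(v)=\ell(w)$. Almost every $k\in K$ has the form $k=nb$ with $n\in N^\sigma$ and $b\in MAN_-$. The element $n$ preserves $C_v$ with its orientation, and $b$ preserves $C^w$ with its co-orientation. So $\#(C_v\cap kC^w)=\#(C_v\cap C^w)$, which is $1$ if $v=w$ and $0$ otherwise. By \eqref{e.poincare}, $IS=1$.

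The boundary of $C^w$ is a co-oriented cycle supported on the cells $C^v$ with $\ell(v)>\ell(w)$. It is therefore a linear combination of those with $\ell(v)=\ell(w)+1$. Averaging commutes with $d$, so the image of $S$ is stable under $d$. Since $SI$ is the identity on this image,
$$
dS=SIdS=S\delta IS=S\delta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(2)]
For the map $S$ of Proposition \ref{p.average} we have $I_tS_t=1$. Since $I_t$ is a quasi-isomorphism, this $S$ can be used in \eqref{e.product}. Then $n_{uv}^w=\int_{C_w}s_u\wedge s_v$, and two applications of \eqref{e.poincare} give the stated formula.
\end{proof}

\section{A tensor product formula}\label{s.tensor}

In this section $\fg$ is again arbitrary. Fix $t\in\C^m$. Let $P'\supset P$ be the parabolic subgroup whose Levi factor $L'$ is obtained from $L$ by adding the simple roots in those $\Pi_i$ with $t_i\ne0$. Let $\fk'=(\fl')^\theta$, let $\fu'_-$ be the opposite nilradical, and let $Y=(P'/P)^\sigma$.

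For complex semisimple groups, Evens and Graham \cite[Theorem 1.1]{EG2} show that $H^*(Y)$ is a subalgebra of the deformed ring, and they identify the quotient by its elements of positive degree. The following theorem extends that result. The ring $H^*(\fu'_-)^{\fk'}$ in it is of the kind computed in Proposition \ref{p.zero}.

\begin{Thm}\label{t.tensor}
There is an isomorphism of graded rings
$$
H^*(\fk_t,K_L)\cong\bigl(H^*(\fu'_-)^{\fk'}\otimes H^*(Y)\bigr)^M .
$$
\end{Thm}

\begin{proof}
Using the action of $(\C^*)^m$, we may assume that each $t_i$ is $0$ or $1$. Then $\fk_t=\fk'\ltimes\fu'_-$. Let $K'$ be the group generated by $M^\circ$ and the $K_j$ contained in $L'$, and let $M'=M\cap K'$. Put $\ca=C^*(\fk_t,\fk')$ and $\cb=C^*(\fk',K'\cap L)$. The group $M$ acts on both through a finite quotient. The wedge product is a homomorphism of differential graded algebras
$$
\Psi:(\ca\otimes\cb)^M\to(\cc,d_t).
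$$
The proof of Proposition \ref{p.zero}, with $K'$ and $M'$ in place of $K_L$ and $M$, shows that $H^*(\ca)=H^*(\fu'_-)^{\fk'}$. It also shows that the values $\phi(e_x)$, for $x\in W_\R^{P'}$ with $\chi_x$ trivial on $M'$, are coordinates on this space. The proof of Theorem \ref{t.main}(1), applied to $L'$, shows that integration is a ring isomorphism $H^*(\cb)\to H^*(Y)$. So it suffices to prove that $I_t\Psi$ is a quasi-isomorphism.

We first compute its target. The preimage in $X$ of a cell $C_x\subset(G/P')^\sigma$ is identified with $N_x^-\times Y$ by $(\bar n,z)\mapsto\dot x\bar nz$. Its cells are the products $C_{xy}=N_x^-\times C_y$, which we give the product orientation. By Remark \ref{r.cover}, $\delta_t$ retains exactly the incidences between cells over the same $C_x$. The element $xy$ is even if and only if $M$ acts on the orientation of $C_y$ by $\chi_x$. Hence
$$
H^*(\ce,\delta_t)=\bigoplus_{x\in W_\R^{P'}}\gre_x\otimes H^*(Y)^{\chi_x},
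$$
where the superscript denotes the isotypic part. The summand is zero unless $\chi_x$ is trivial on $M'$.

Now let $\sum_i\phi_i\otimes\omega_i\in(\ca\otimes\cb)^M$. We claim that the coefficient of $\gre_{xy}$ in its image under $I_t\Psi$ is
\begin{equation}\label{e.fubini}
\lambda_x\sum_i\phi_i(e_x)\int_{C_y}\omega_i .
\end{equation}
By the definition of $I_t$, we obtain this coefficient by keeping only the components of the $\phi_i$ with the same $P'$-depth as $e_x$, and integrating over $C_{xy}$. At the point $\dot x\bar nz$, write $\dot x\bar n=kan$ and $anz=k'P$ with $k'\in K'$, and translate by $(kk')^{-1}$. Vectors tangent to $C_y$ are sent into $\fp'/\fp$, and are killed by the $\phi_i$. Vectors tangent to $N_x^-$ are sent, modulo $\fp'$, onto $k'^{-1}an\,\fn_x^-$.

A form of the retained depth and of degree less than $\ell(x)$ vanishes on this last space, because proper subproducts of $e_x$ have smaller $P'$-depth. In degree $\ell(x)$, invariance under $K'$ and \eqref{e.leading} give $\phi_i(k'^{-1}an\,e_x)=a^{\mu_x}\phi_i(e_x)$. Since $z\mapsto anz$ preserves $C_y$ and its orientation, Fubini's theorem gives \eqref{e.fubini}. Absolute convergence shows that $\lambda_x$ is finite whenever the sum in \eqref{e.fubini} can be nonzero.

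Thus, in cohomology, $I_t\Psi$ is multiplication by $\lambda_x>0$ on the summand indexed by $x$, and is an isomorphism.
\end{proof}

\section{An isotropic Grassmannian}\label{s.example}

In this section we prove Theorem \ref{t.example}. Let $G^\sigma=Sp(8,\R)$, with roots $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, and $\rho=(4,3,2,1)$. We have
$$
L=GL_3\times SL_2,\qquad K=U(4),\qquad K_L=O(3)\times SO(2),\qquad M=\{\pm1\}^4 .
$$
The elements $w\in W^P$ correspond to the signed permutations $w^{-1}\rho=(a_1,a_2,a_3;b)$ of $\rho$ with $a_1>a_2>a_3$ and $b>0$. Such a $w$ is even when $w^{-1}\rho\equiv\rho\pmod 2$, and $\eta_w=9-a_1-a_2-a_3$. There are eight even elements:
$$
\begin{array}{c|c|c||c|c|c}
w^{-1}\rho&\ell(w)&\eta_w&w^{-1}\rho&\ell(w)&\eta_w\\ \hline
(4,3,2;1)&0&0&(2,1,-4;3)&7&10\\
(4,3,-2;1)&3&4&(2,-1,-4;3)&8&12\\
(4,1,-2;3)&4&6&(2,-3,-4;1)&9&14\\
(4,-1,-2;3)&5&8&(-2,-3,-4;1)&12&18
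\end{array}
$$
So $\dim H^*(\fk_0,K_L)=8$. On the other hand, the first two Chern classes of $U(4)$ restrict to polynomial generators of $H^*(BK_L)$. By Cartan's model for the cohomology of $K/K_L$, the ring $H^*(X)$ is an exterior algebra on generators of degrees $5$ and $7$. Hence $\dim H^*(\fk_t,K_L)=4$ for $t\ne0$.

Let $u,v,w$ be the even elements of lengths $3,4,7$. Since $\eta_w=\eta_u+\eta_v$, the constant $n_{uv}^w$ is given by \eqref{e.constants}. For $1\le i,j\le3$, let $x_i$, $y_i$ and $z_{ij}=z_{ji}$ be the matrix coordinates on $\fu_-$. They are dual to Chevalley vectors for the negatives of $\varepsilon_i-\varepsilon_4$, $\varepsilon_i+\varepsilon_4$ and $\varepsilon_i+\varepsilon_j$. With suitable signs,
$$
d_0x_i=d_0y_i=0,\qquad d_0z_{ij}=x_iy_j+x_jy_i,
$$
where we omit the wedge. The group $O(3)$ acts on the indices, and $SO(2)$ rotates each pair $(x_i,y_i)$. For $g=u,v,w$, the following table lists the coordinates belonging to the roots $\ga\in\Phi_g$, and the numbers $h_\ga=-(g^{-1}\rho)(\ga^\vee)$.
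$$
\begin{array}{c|l|l}
u&x_3,\ y_3,\ z_{33}&3,1,2\\
v&x_2,\ x_3,\ z_{23},\ z_{33}&2,5,1,2\\
w&x_1,\ x_2,\ x_3,\ y_3,\ z_{13},\ z_{23},\ z_{33}&1,2,7,1,2,3,4
\end{array}
$$
We take $e_g$ to be the product of the corresponding Chevalley vectors, in this order. The Gindikin-Karpelevich formula \cite[Chapter IV, \S6]{He} evaluates \eqref{e.lambda} as
$$
\lambda_g=\prod_{\ga\in\Phi_g}b(h_\ga),\qquad b(h)=\int_\R(1+s^2)^{-(h+1)/2}\,ds .
$$
Since $b(h+2)=\frac h{h+1}b(h)$, we obtain
$$
\frac{\lambda_w}{\lambda_u\lambda_v}=\frac{b(4)\,b(7)}{b(2)\,b(5)}=\frac23\cdot\frac56=\frac59 .
$$

Consider the $K_L$-invariant cochains
$$
\phi_u=\frac13\sum_{i,j}\bigl(x_iy_iz_{jj}+2x_iy_jz_{ij}\bigr),\qquad
\phi_v=\frac12\sum_{i,j,l}(x_ix_j+y_iy_j)\,z_{il}z_{lj}.
$$
With $\zeta=\sum_ix_iy_i$, we have $3\,d_0\phi_u=2\zeta^2-2\zeta^2=0$. Also
$$
d_0\phi_v=\sum_{i,j,l}\bigl(x_ix_jx_ly_i+y_iy_jx_iy_l\bigr)z_{lj}=0,
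$$
because the coefficient of $z_{lj}$ is antisymmetric in $j$ and $l$. Further, $\phi_u(e_u)=\phi_v(e_v)=1$, and $u$ and $v$ are the only even elements of their lengths. So these cocycles are as in Remark \ref{r.canonical}.

Put $\xi_i=x_iz_{i3}$. The restrictions of $\phi_u$ and $\phi_v$ to $\fn_w^-$ are
$$
-\tfrac13\,y_3(2\xi_1+2\xi_2+3\xi_3)\qquad\text{and}\qquad-(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3).
$$
Their product is $\frac73\,y_3\xi_1\xi_2\xi_3$. By \eqref{e.constants},
$$
n_{uv}^w=\pm\frac59\cdot\frac73=\pm\frac{35}{27},
$$
where the sign depends on the orientations. This proves Theorem \ref{t.example}. \qed

\begin{Rem}
It follows that the integer $\#(C_w\cap k_1C^u\cap k_2C^v)$ is not almost everywhere constant in $(k_1,k_2)$. So the mean in Theorem \ref{t.main}(2) cannot be replaced by the count for one generic pair of translates, even at $t=0$.
\end{Rem}

\end{document}
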